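\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}

\DeclareMathOperator{\fc}{fc}
\DeclareMathOperator{\btw}{btw}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\size}{size}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bipartite treewidth determines the size of\\
linear and semidefinite programs for matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching has small linear programs on bipartite graphs. On complete graphs it needs linear programs of exponential size (Rothvo\ss), even for close approximations (Braun and Pokutta), and semidefinite programs of exponential size (OpenAI). We locate the boundary between these two extremes. A class of graphs closed under odd minors has polynomial-size linear programs for matching if and only if its bipartite treewidth is bounded. In every other such class, infinitely many graphs need semidefinite programs of size $2^{n^{\Omega(1)}}$ even for the approximation factor $1-\varepsilon/n$, so there is no fully polynomial-size relaxation scheme. This applies, for instance, to graphs without two disjoint odd cycles.

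For $b$-matchings with $b\le 2$ we obtain a statement about every single graph. If $w$ is its treewidth relative to bipartite graphs, then linear programs of size $2^{O(w)}n^{O(1)}$ suffice for all $b$, and some $b$ requires semidefinite programs of size $2^{w^{\Omega(1)}}$. The lower bounds hide an unsolvable system of parity equations in a random integer flow on a bipartite wall. Parity enters only through odd handles on the boundary of the wall.
\end{abstract}

\section{Introduction}

The matching polytope is described by nonnegativity, degree constraints, and an inequality for each odd set of vertices \citep{Edm}. In a bipartite graph the odd-set inequalities are redundant. In the complete graph no small extended formulation can replace them \citep{Rot}. \citet{BP} showed that this remains true when an error of $\varepsilon/n$ is allowed. They also asked which structure is responsible for the hardness, and whether semidefinite programs avoid it. \citet{OAI} recently proved that they do not.

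These theorems concern the complete graph, in which odd cycles are everywhere and any two vertices can be matched. They leave open \emph{on which graphs} the odd-set inequalities are expensive. We answer this question for matchings in every class of graphs closed under odd minors, and for $b$-matchings in every graph. The answer is the same for linear and semidefinite programs, and for exact formulations and fully polynomial-size schemes. The only way to be easy is to be glued together, in a tree-like fashion, from graphs that are bipartite up to a few vertices.

\subsection{Formulations of the matching problem}

\citet{Yan} connected extended formulations with nonnegative rank and ruled out small symmetric linear programs for matching. \citet{Rot} removed the symmetry assumption. \citet{BP} excluded a fully polynomial-size relaxation scheme, and \citet{Sin} found the right exponent, up to a constant factor, for every accuracy. For semidefinite programs, the symmetric case is due to \citet{Sym} and the general case to \citet{OAI}.

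For restricted graphs the classical results are upper bounds. The \emph{perfect} matching polytope has polynomial-size formulations for planar graphs \citep{Bar} and for graphs of bounded genus \citep{Ger}. The stable set polytope of a graph without two disjoint odd cycles has a formulation of quadratic size \citep{CFHW}. Corollary~\ref{cor:examples} shows that neither result carries over to the matching polytope.

\subsection{Related work}

The closest earlier work is \citet{OAI}. Like that paper, we follow \citet{LRS} in deriving a short sum of squares from a small factorization, and we refute it with the functional of \citet{Gri}. Our Lemma~\ref{lem:smooth} is a variant of the product averaging theorem of \citet{OAI}, and its potential, the Frobenius norm of a weighted Gram matrix, is the one used there. We need adaptively chosen averages, and we replace the orthogonal splitting of that paper by an inequality for matrix square roots. A different smoothing argument, for constraint satisfaction problems, was given by \citet{KL}. The cells used by \citet{OAI} are complete graphs, and nothing like them exists in our graphs. The construction in Sections~\ref{sec:graphs} and~\ref{sec:reduction} that replaces them is the main new ingredient.

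We use the width parameters of \citet{EGHK} and \citet{JMST}. The latter paper reports that Campbell, Gollin, Hendrey and Wiederrecht have a grid theorem for bipartite treewidth. Walls with odd handles in series, nested or crossing position are well-known obstructions \citep{Ree,HJW,CGKMW}. We prove the version that we need, with polynomial bounds. Exponential lower bounds for other problems with a single parity constraint appear in \citet{CWZ} and \citet{JSY}.

\subsection{Contribution}

The main result is Theorem~\ref{th:main}.

\begin{enumerate}
\item \textbf{A dichotomy for graph classes.}
In a class closed under odd minors, either matching has exact linear programs of polynomial size, or even semidefinite approximations need size $2^{n^{\Omega(1)}}$. Bounded bipartite treewidth separates the two cases.

\item \textbf{A characterization for every graph.}
For $b$-matchings with $b\le2$, the logarithm of the worst-case formulation size is polynomially related to a width parameter of the graph, up to an additive $O(\log n)$. Hence on no graph do semidefinite programs save more than a quasi-polynomial amount over linear programs in this worst case.

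\item \textbf{The source of hardness.}
Four explicit families of subcubic graphs account for all the hardness. Each consists of a planar bipartite graph with odd attachments on its outer face.
\end{enumerate}

The exponents in our lower bounds are small, and we have not optimized them. For complete graphs the known bound $2^{\Omega(n)}$ is stronger than ours.

\subsection{Outline}

Section~\ref{sec:prelim} recalls the width parameters and the model, and proves two analytic lemmas. Section~\ref{sec:main} states the main theorem and derives it from three propositions. The lower bound is proved in Sections~\ref{sec:graphs}--\ref{sec:lower}, the structural statement in Sections~\ref{sec:global} and~\ref{sec:local}, and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

For a vertex set $U$, let $E[U]$ be the set of edges inside $U$ and $\delta(U)$ the set of edges leaving it. We write $x(F)=\sum_{e\in F}x_e$. Matrices are real, and $\|\cdot\|$ is the Frobenius norm for matrices and the Euclidean norm for vectors.

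\subsection{Graph-theoretic basics}

An \emph{odd minor} of $G$ is a graph obtained by deleting vertices and edges and contracting edge cuts.

\begin{definition}[Bipartite treewidth]
Let $i\in\{0,1\}$. Consider tree decompositions of $G$ in which every bag is partitioned as $\alpha(t)\cup\beta(t)$, where $\beta(t)$ induces a bipartite graph and shares at most $i$ vertices with each neighboring bag. Let $\btw_i(G)$ be the least possible value of $\max_t|\alpha(t)|$.
\end{definition}

The parameter $\btw_1$ is the \emph{bipartite treewidth} of \citet{JMST}. The parameter $\btw_0\ge\btw_1$ is, up to an additive one, the treewidth relative to bipartite graphs of \citet{EGHK}.

A \emph{wall} of height $h$ is a subdivision of the hexagonal grid with $h$ rows and $h$ columns, with pendant paths removed. Rows and columns are paths, and a wall is $2$-connected. A \emph{subwall} is formed by consecutive rows and columns. A set $X\subseteq V(G)$ is \emph{$\theta$-linked} if, for each $Z$ with $|Z|<\theta$, some component of $G-Z$ contains more than two thirds of $X$. We call that component \emph{heavy}.

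We cite two theorems. The first is the grid theorem for tangles of \citet{RST}. For the polynomial bound, which rests on \citet{CC}, see \citet{TW}.

\begin{theorem}\label{th:wall}
For every $h$ there is $\theta$ with $h\le\theta\le h^{O(1)}$ such that the following holds. If $X$ is $\theta$-linked in $G$, then $G$ contains a wall of height $h$ such that, whenever $|Z|<h$, every row avoiding $Z$ lies in the heavy component of $G-Z$.
\end{theorem}

\begin{theorem}[\citealp{CGGGLS}]\label{th:paths}
Let some edges of a graph be marked, and let $A$ be a set of vertices. Consider the paths that join two distinct vertices of $A$ and have an odd number of marked edges. Either $k$ of them are vertex-disjoint, or at most $2k-2$ vertices meet all of them.
\end{theorem}

\subsection{Approximations via linear and semidefinite programs}

Given $b\in\Z_{\ge0}^{V(G)}$, a \emph{$b$-matching} is a vector $x\in\Z_{\ge0}^{E(G)}$ with $x(\delta(v))\le b(v)$ for all $v$. Matchings are the case $b\equiv1$. As in \citet{BP}, the objectives are the functions $x(F)$ for $F\subseteq E(G)$.

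A \emph{formulation with factor $\rho$} consists of a convex set $Q$, a point of $Q$ for every $b$-matching, and an affine function for every $F$. The function must take the value $x(F)$ at the point of $x$, and its supremum over $Q$ must be at most $\rho^{-1}\max_x x(F)$. A linear formulation of size $r$ uses a polyhedron with $r$ inequalities. A semidefinite formulation of size $r$ uses an affine section of the cone of positive semidefinite (PSD) matrices of order $r$. We denote the least sizes by $\fc(G,b,\rho)$ and $\fc_\oplus(G,b,\rho)$, and omit $b\equiv1$ and $\rho=1$. A class of graphs has a \emph{fully polynomial-size relaxation scheme} if the factor $1-\varepsilon$ is achieved in size polynomial in $n$ and $1/\varepsilon$.

The \emph{PSD rank} of a matrix $S$ is the least $r$ with $S_{ij}=\tr(A_iB_j)$ for PSD matrices $A_i,B_j$ of order $r$. If $b(U)$ is odd, then $x(E[U])\le(b(U)-1)/2$ for all $b$-matchings. Let $0\le\varepsilon<1$. A formulation with factor $1-\varepsilon/b(V)$ then has value at most $(b(U)-1+\varepsilon)/2$ on the objective $E[U]$. The factorization theorem \citep{BPZ} therefore gives the following.

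\begin{theorem}\label{th:fact}
The matrix with entries $\frac{b(U)-1+\varepsilon}{2}-x(E[U])$, where $b(U)$ is odd and $x$ is a $b$-matching, has PSD rank at most $\fc_\oplus(G,b,1-\varepsilon/b(V))+1$.
\end{theorem}

If every vertex of $U$ is \emph{tight}, meaning $x(\delta(v))=b(v)$, this entry equals $(x(\delta(U))-1+\varepsilon)/2$.

\subsection{Lower bounds on the PSD rank via averaging}\label{sec:tools}

Fix $\eta>0$ such that for every large even $\nu$ there is a cubic graph $\Gamma$ on $[\nu]$ with $|\delta(Y)|\ge\eta|Y|$ whenever $|Y|\le\nu/2$. Put $\gamma_1=3$ and $\gamma_v=2$ for $v>1$. For $z\in\{0,1\}^{E(\Gamma)}$, let $\viol(z)$ be the number of vertices with $z(\delta(v))\not\equiv\gamma_v\pmod 2$. This number is always odd.

\begin{lemma}[\citealp{Gri}]\label{lem:parity}
There is a linear functional $L$ on the real functions of $z$ such that $L(1)=1$, $L(\viol)=0$, $|L(g)|\le2^{3\nu/2}\max|g|$ for all $g$, and $L(g^2)\ge0$ whenever $\deg g\le\eta\nu/10$.
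\end{lemma}

\begin{proof}
Let $\chi_S(z)=(-1)^{z(S)}$. Put $L(\chi_{\delta(Y)})=(-1)^{\gamma(Y)}$ for $|Y|<\nu/2$, and let $L$ vanish on all other characters. The first three properties are immediate. For edge sets of size at most $\eta\nu/10$, write $S\sim S'$ if $S\triangle S'=\delta(Y)$ with $|Y|<\nu/2$. Expansion then forces $|Y|\le\nu/5$, so $\sim$ is an equivalence relation. On each class $L(\chi_S\chi_{S'})=\sigma_S\sigma_{S'}$ for suitable signs $\sigma_S$, and between classes it is zero. So $L(g^2)$ is a sum of squares, one for each class.
\end{proof}

For the second lemma, let $\mathbf J$ be uniform on a product $\Omega=\prod_{a\in\mathcal A}\Omega_a$ of finite abelian groups. Partition $\mathcal A$ into \emph{zones} $\mathcal A_1,\dots,\mathcal A_m$. Let $\omega=(\omega_1,\dots,\omega_m)$ be a sequence of random choices, independent of $\mathbf J$. Suppose that $\omega_1,\dots,\omega_i$ determine a set $K_i\subseteq\mathcal A_i$ and a set $\Sigma_i\subseteq\prod_{a\in K_i}\Omega_a$, and that for some numbers $s_i,p_i$
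\begin{equation}\label{eq:spread}
|\Sigma_i|\le s_i,\qquad
\Pr[a\in K_i\mid\omega_1,\dots,\omega_{i-1}]\le p_i\quad(a\in\mathcal A_i),\qquad
s_i\sqrt{p_i}\le m^{-3}.
\end{equation}
Let $K=\bigcup_iK_i$ and, given $\omega$, let $J^0$ be uniform on $\prod_{a\in K}\Omega_a$. For $\varphi\in\prod_i\Sigma_i$ and $S\subseteq[m]$, let $\varphi^S$ be the sequence that agrees with $\varphi$ on $S$ and has the symbol $*$ elsewhere.

\begin{lemma}[Averaging]\label{lem:smooth}
Let $B(J)$, $J\in\Omega$, be PSD matrices of order $r$ with $\|B(J)\|\le r$. There are PSD matrices $\widehat B=\widehat B(\omega,J^0)$, with blocks of order $r$ indexed by $\prod_i(\Sigma_i\cup\{*\})$, such that $\E\|\widehat B\|^2\le e^2r^2$ and
\[
\E\bigl[B(\mathbf J)\bigm|\mathbf J_K=J^0+\varphi\bigr]
=\sum_{S,S'\subseteq[m]}m^{-|S|-|S'|}\,\widehat B_{\varphi^S,\varphi^{S'}}
\qquad\text{for all }\varphi\in\textstyle\prod_i\Sigma_i.
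\]
\end{lemma}

\begin{proof}
We use a special case of an inequality of \citet{And}: for PSD matrices $P,Q$,
\begin{equation}\label{eq:sqrt}
\|(P^{1/2}-Q^{1/2})^2\|\le\|P-Q\|.
\end{equation}
To see this, let $D=P^{1/2}-Q^{1/2}$ and $D'=P^{1/2}+Q^{1/2}$, and choose a basis in which $D$ is diagonal. The diagonal entries of $P-Q=(DD'+D'D)/2$ are $D_{jj}D'_{jj}$, and $D'_{jj}\ge|D_{jj}|$.

We process the zones in order, starting from $B_0=B$. The PSD matrix $B_i$ will depend on $\omega_1,\dots,\omega_i$, on $J^0$ in the first $i$ zones, and on $\mathbf J$ in the remaining zones. To construct it, fix all arguments of $B_{i-1}$ except the coordinates of $\mathbf J$ in zone $i$, and call the resulting function $F$. For $\psi\in\Sigma_i$ put
\[
\overline F=\E F,\qquad
F_\psi=\E[F\mid\mathbf J_{K_i}=J^0_{K_i}+\psi],\qquad
R_*=\overline F^{1/2},\qquad
R_\psi=m\bigl(F_\psi^{1/2}-\overline F^{1/2}\bigr).
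\]
Let $R$ be the horizontal concatenation of $R_*$ and the $R_\psi$, and let $B_i=R^\T R$. Then
\[
F_\psi=(R_*+R_\psi/m)^\T(R_*+R_\psi/m)
\]
is a fixed linear combination of four blocks of $B_i$. Averaging over later zones commutes with taking linear combinations of blocks. Hence $\widehat B=B_m$ satisfies the claimed identity.

By \eqref{eq:sqrt},
\[
\|B_i\|=\|RR^\T\|\le\|\overline F\|+m^2\sum_{\psi\in\Sigma_i}\|F_\psi-\overline F\|.
\]
Let $F=\sum_{C\subseteq\mathcal A_i}F^{=C}$ be the orthogonal (Efron--Stein) decomposition. For fixed $\omega_1,\dots,\omega_i$ and $\psi$, the vector $J^0_{K_i}+\psi$ is uniform. So the mean of $\|F_\psi-\overline F\|^2$ over $J^0_{K_i}$ is $\sum_{\emptyset\ne C\subseteq K_i}\E\|F^{=C}\|^2$. This does not depend on $\psi$, and its mean over $\omega_i$ is at most $p_i\E\|F\|^2$. Minkowski's inequality gives
\[
(\E\|B_i\|^2)^{1/2}\le(1+m^2s_i\sqrt{p_i})\,(\E\|B_{i-1}\|^2)^{1/2}\le(1+1/m)\,(\E\|B_{i-1}\|^2)^{1/2}.
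\]
Multiplying these $m$ inequalities proves the lemma.
\end{proof}

\section{Formulation complexity of matching on a given graph}\label{sec:main}

\begin{theorem}\label{th:main}
There is $c_0>0$ such that for every $0\le\varepsilon<1$ there is $w_0$ with the following properties. Let $G$ be a graph with $n\ge2$ vertices.
\begin{enumerate}
\item[(a)] Let $w=\btw_1(G)$. Then $\fc(G)\le n^{O(w+1)}$. If $w\ge w_0$, then $G$ has an odd minor $H$ with at most $w$ vertices and
\[\fc_\oplus\bigl(H,1-\varepsilon/|V(H)|\bigr)\ge2^{w^{c_0}}.\]
\item[(b)] Let $w=\btw_0(G)$. Then $\fc(G,b)\le2^{O(w)}n^{O(1)}$ for all $b\in\{0,1,2\}^{V(G)}$. If $w\ge w_0$, then some such $b$ has
\[\fc_\oplus\bigl(G,b,1-\varepsilon/b(V)\bigr)\ge2^{w^{c_0}}.\]
\end{enumerate}
The upper bounds hold for extended formulations of the polytopes, hence for all linear objectives.
\end{theorem}

\begin{corollary}\label{cor:classes}
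For a class of graphs closed under odd minors, the following are equivalent.
\begin{enumerate}
\item The class has bounded bipartite treewidth.
\item Its matching polytopes have linear extended formulations of polynomial size.
\item Its matching problem has a fully polynomial-size relaxation scheme, linear or semidefinite.
\item Its matching problem has semidefinite formulations with factor $1-1/(2n)$ and size $2^{n^{o(1)}}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:examples}
Fix $0\le\varepsilon<1$. There are arbitrarily large subcubic graphs $H$ without two vertex-disjoint odd cycles such that $\fc_\oplus(H,1-\varepsilon/n)\ge2^{n^{c_0}}$, where $n=|V(H)|$. The same is true for subcubic planar graphs.
\end{corollary}

In Section~\ref{sec:graphs} we define, for large even $\nu$, subcubic graphs $H_\nu^\tau$ with $\nu^{O(1)}$ vertices. The type $\tau$ is \emph{series}, \emph{nested}, \emph{crossing} or \emph{lollipop}. We say that $G$ \emph{contains} $H$ if a subgraph of $G$ is a subdivision of $H$ in which every cycle keeps the parity of its length, and every edge not in a triangle is subdivided at least once. Let $P_{uv}$ be the path replacing the edge $uv$. The parity condition is equivalent to the existence of $\pi\colon V(H)\to\{0,1\}$ with
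\begin{equation}\label{eq:pi}
|E(P_{uv})|\equiv1+\pi(u)+\pi(v)\pmod2.
\end{equation}
In that case $H$ is an odd minor of $G$. Indeed, extend $\pi$ to a $2$-coloring of the subdivision with exactly one monochromatic edge on each $P_{uv}$, and contract the cut between the colors.

\begin{proposition}\label{prop:lower}
Let $0\le\varepsilon<1$, let $\nu$ be even and sufficiently large, and let $H=H_\nu^\tau$. If $G$ contains $H$, then $\fc_\oplus(G,b,1-\varepsilon/b(V))\ge2^\nu$ for some $b\in\{0,1,2\}^{V(G)}$. If $\tau$ is not the lollipop type, then also $\fc_\oplus(H,1-\varepsilon/|V(H)|)\ge2^\nu$.
\end{proposition}

\begin{proposition}\label{prop:structure}
If $G$ contains no $H_\nu^\tau$ of series, nested or crossing type, then $\btw_1(G)\le\nu^{O(1)}$. If it contains none of the four types, then $\btw_0(G)\le\nu^{O(1)}$.
\end{proposition}

\begin{proposition}\label{prop:upper}
The upper bounds in Theorem~\ref{th:main} hold.
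\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main} and its corollaries]
Choose $C$ such that $\nu^C$ exceeds both $|V(H_\nu^\tau)|$ and the bounds in Proposition~\ref{prop:structure}. Let $\nu$ be the largest even number with $\nu^C\le w$. Then $G$ contains some $H_\nu^\tau$, and in case (a) we may take $\tau$ different from the lollipop type. Propositions~\ref{prop:lower} and~\ref{prop:upper} give the theorem with $c_0=1/(2C)$.

In Corollary~\ref{cor:classes}, the first statement implies the second by part (a), and the implications from the second to the third to the fourth are immediate. If the bipartite treewidth is unbounded, part (a) with $\varepsilon=1/2$ supplies members of the class that violate the fourth statement.

Corollary~\ref{cor:examples} follows from Proposition~\ref{prop:lower}, since the crossing type has no two disjoint odd cycles and the series type is planar. Both facts are checked below.
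\end{proof}

\subsection{Preparation for the proof: the hard graphs}\label{sec:graphs}

Let $\Gamma^+$ be the graph $\Gamma$ of Section~\ref{sec:tools} with a loop added at each vertex. Number its edges by $[\mu]$, where $\mu=5\nu/2$. We extend each $z\in\{0,1\}^{E(\Gamma)}$ to the loops: the loop at $v$ gets the value $1$ if $z(\delta(v))\le\gamma_v-2$, and $0$ otherwise. Let $\deg_z(v)$ be the sum of the values at $v$, with the loop counted twice. Checking the four possible values of $z(\delta(v))$ shows that
\begin{equation}\label{eq:viol}
\sum_v|\deg_z(v)-\gamma_v|=\viol(z).
\end{equation}

\paragraph{The network.}
Take a rectangular grid of \emph{nodes}, with \emph{arcs} pointing right and down. It is made of $2\nu$ rows and $4\mu-1$ columns of \emph{tiles}, each having $\ell\times\ell$ nodes. For $v\in[\nu]$ and $j\in[2\mu]$, the tile in position $(2v,2j-1)$ is the \emph{junction} $(v,j)$. A tile between two horizontally or vertically consecutive junctions is an \emph{inner link}. The tile above junction $(1,j)$ is the \emph{top link} $j$. The junctions, the inner links and the edges of $\Gamma^+$ are called \emph{sites}. Let $m=\Theta(\nu^2)$ be their number, and put
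\[
\kappa=216m^6,\qquad\kappa'=4(6\kappa)^8m^6,\qquad\ell=\kappa\kappa',\qquad q=80\cdot(\text{number of arcs}).
\]

Each edge $e\in[\mu]$ owns $\kappa$ \emph{handles}. A handle joins two nodes in the first row of the grid, and all ends of handles are distinct. The left ends of the handles of $e$ lie in top link $e$. The right ends are placed as follows.
\begin{itemize}
\item Series and lollipop type: in top link $e$, so that the handles span pairwise disjoint intervals.
\item Nested type: in top link $2\mu+1-e$, so that any two handles are nested.
\item Crossing type: in top link $\mu+e$, so that any two handles cross.
\end{itemize}

A \emph{state} $J$ gives each arc a value in $\{0,\dots,q-1\}$ and each handle a value in $\{0,1\}$. We identify these sets with cyclic groups, and let $\Omega$ be the set of states. The \emph{excess} $\ex_J(y)$ of a node $y$ is its inflow minus its outflow, computed in $\Z$. A handle counts as inflow at \emph{both} of its ends.

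\paragraph{The graph.}
Replace every node by the following planar \emph{gadget}. Take a $5q\times5q$ grid directed right and down. Split each of its points into a white vertex, which receives the arcs, and a black vertex, which emits them. Join these two vertices by an edge and forget the directions. The white vertices of the top row are the \emph{in-ports}, and the black vertices of the right column are the \emph{out-ports}.

Any set of in-ports can be linked to any equally large set of out-ports by disjoint L-shaped directed paths in the grid. So the gadget has a perfect matching after these ports are deleted: use the arcs of the paths, and the splitting edges of all unused points.

The gadgets are connected by \emph{wires}, each port being used at most once.
\begin{itemize}
\item An arc becomes $q-1$ wires. Each is a path with three edges from an out-port of its tail to an in-port of its head.
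\item A handle becomes one wire, a path with three edges between in-ports of its two ends.
\item Each node gets $3q$ \emph{source stubs} at in-ports and $3q$ \emph{sink stubs} at out-ports. A stub is a wire consisting of a pendant path with two edges.
\end{itemize}
This defines $H_\nu^\tau$ for the first three types, and we put $b\equiv1$. The lollipop type arises from the series type as follows. In each handle, contract the middle edge to a vertex $u$, and join $u$ to a vertex $u'$ of a new triangle. Put $b(u)=b(u')=2$, and $b=1$ elsewhere.

All four graphs are subcubic. Delete the middle edges of the handles, or the triangles in the lollipop case, and call the remaining graph the \emph{planar part}. It is bipartite. It can be drawn in the plane because the in-ports are consecutive on each gadget, and so are the out-ports. The inner vertices of the handles, called \emph{roots}, lie on its outer face in their natural order, and all have the same color.

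In the first three types a cycle is therefore odd if and only if it uses an odd number of handles. The series type is planar. The crossing type embeds in the projective plane with all handles passing through the crosscap. Its odd cycles are then one-sided, so any two of them meet.

\paragraph{The matchings.}
A state $J$ switches wires on or off. The $i$th wire of an arc or handle $a$ is on if $J_a\ge i$. The $i$th sink stub at $y$ is on if $\ex_J(y)\ge i$, and the $i$th source stub is on if $\ex_J(y)\le-i$.

A wire that is on uses its edges at ports, and a wire that is off uses its remaining edge. A lollipop that is on uses the two edges at ports and the two triangle edges at $u'$. If it is off, it uses $uu'$ twice and the third triangle edge once. In each gadget equally many in-ports and out-ports are now covered, so we can match its other vertices among themselves. The result is a $b$-matching $x(J)$ in which all vertices are tight, except possibly the leaves of stubs.

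\subsection{Reduction to the parity equations}\label{sec:reduction}

We choose a random set $I$ of nodes in $m$ steps, one for each site, with the junctions first. All choices are uniform and use fresh randomness, and $\omega$ denotes their sequence.
\begin{enumerate}
\item A junction chooses $i\in[\kappa']$. Its \emph{cross} consists of the nodes in rows or columns $(i-1)\kappa+1,\dots,i\kappa$ of its tile. We fix a \emph{center} in each cross.
\item A horizontal inner link chooses one of the $\kappa$ rows of the cross on its left, one of the $\kappa$ rows of the cross on its right, and one of its own columns other than the first and the last. Its \emph{path} traverses the tile along the first row, the column, and the second row. Vertical links are treated symmetrically.
\item An edge $e$ chooses one of its handles. In each top link containing an end of this handle, it also chooses a row other than the first and the last, and one of the $\kappa$ columns of the cross below. From each end a \emph{path} runs down to the chosen row, along it, and down the chosen column to the bottom of the tile.
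\end{enumerate}
Let $I$ be the union of the crosses and paths. Let $K$ be the set of arcs and handles with an end in $I$. The only handles in $K$ are the chosen ones, and they have both ends in $I$.

\paragraph{A hidden flow.}
Given $\omega$ and $z$, we define an integer vector $\varphi(z)$ on $K$. For every edge $e=vv'$ of $\Gamma^+$ with $z_e=1$, put one unit on the chosen handle of $e$. Route one unit from its left end to the center of junction $(v,1)$, and one unit from its right end to the center of junction $(v',1)$.

A unit for $v$ that starts in top link $j$ follows the chosen paths down to junction $(v,j)$, and then left to junction $(v,1)$. Within a junction it moves from its entry node to the center, and from there to its exit node. Each of these two routes lies in the cross and depends only on the cross and the node in question. Flow against the direction of an arc is counted negatively.

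Thus $\varphi(z)$ vanishes on arcs with only one end in $I$. Its excess is $\deg_z(v)$ at the center of junction $(v,1)$, and zero at all other nodes. At most five units pass through any link, so all entries have absolute value at most $20$.

\paragraph{The zones.}
The zone of a junction consists of the arcs with an end in its tile. The zone of an inner link consists of the other arcs with an end in its tile. The zone of $e$ consists of its handles and the other arcs with an end in its top links. The remaining arcs never belong to $K$, and we add them to the first zone. Let $K_i$ be the part of $K$ in zone $i$.

A path meets the line of nodes next to a junction only in its end node, and this node is adjacent to the cross. So $K_i$ is determined by the first $i$ steps. We now verify \eqref{eq:spread}.

For a junction, a given node lies in the cross with probability at most $2/\kappa'$, so we may take $p_i=4/\kappa'$. Given the cross, the restriction of $\varphi(z)$ to the zone is determined by at most four entry and exit nodes and the numbers of units passing through them. Let $\Sigma_i$ be the set of all vectors that can arise in this way, reduced modulo $q$. Then $s_i=(6\kappa)^4$ suffices.

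For the other sites, condition on the earlier steps. A given node lies on a path of the site with probability at most $2/\kappa+1/(\ell-2)\le3/\kappa$, and a given handle is chosen with probability $1/\kappa$. So we may take $p_i=6/\kappa$. After the site has made its choice, the restriction of $\varphi(z)$ has at most $s_i=6$ possible values, and these form $\Sigma_i$.

In both cases $s_i\sqrt{p_i}=m^{-3}$. The flow in any zone comes from the edges at one vertex of $\Gamma^+$ and at most one further edge. A loop is a function of three coordinates of $z$. Hence
\begin{equation}\label{eq:six}
\text{the restriction of $\varphi(z)$ to any zone depends on at most six coordinates of $z$.}
\end{equation}

\paragraph{The odd sets.}
Let $J^0$ be a uniformly random state on $K$. Call $(\omega,J^0)$ \emph{good} if $20\le J^0_a<q-20$ on all arcs of $K$, and $J^0$ vanishes on the chosen handles. By the choice of $q$, this has probability at least $2^{-\mu-1}$. For a good pair, no reduction modulo $q$ or $2$ occurs in $J^0+\varphi(z)$.

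A good pair makes a \emph{prediction}, on or off, for each wire attached to $I$ at exactly one port. The wires of an arc $a$ are predicted according to the value $J^0_a$. The stubs at $y\in I$ are predicted according to the excess $\ex_{J^0}(y)$, increased by $\gamma_v$ if $y$ is the center of junction $(v,1)$.

Let $U=U(\omega,J^0)$ consist of
\begin{itemize}
\item the gadgets of the nodes in $I$,
\item all wires with both ends in $I$, including their triangles if any, and
\item for each wire predicted to be on, its vertex adjacent to the port in $I$.
\end{itemize}
For every state $J$, all vertices of $U$ are tight in $x(J)$. A correctly predicted wire contributes $0$ to $x(J)(\delta(U))$, and a wrongly predicted wire contributes $1$. So $x(J)(\delta(U))$ is the number of wrong predictions.

Now suppose that $J_K=J^0+\varphi(z)$. Then all predictions on arcs are correct. The only wrong ones are $|\deg_z(v)-\gamma_v|$ stubs at the center of each junction $(v,1)$. By \eqref{eq:viol},
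\begin{equation}\label{eq:key}
x(J)(\delta(U))=\viol(z)\qquad\text{whenever }J_K=J^0+\varphi(z).
\end{equation}
Since $\viol(z)$ is odd and $U$ is tight, $b(U)$ is odd.

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Consider the matrix, with rows indexed by good pairs and columns by states,
\[
S^{+\varepsilon}(U,J)=\frac{x(J)(\delta(U))-1+\varepsilon}{2}.
\]
Its entries are at most $n_H=|V(H)|=\nu^{O(1)}$. We first show that its PSD rank exceeds $2^\nu$.

Let $S^{+\varepsilon}(U,J)=\tr(A_UB(J))$ be a PSD factorization of least order $r$. We rescale it in the standard way; compare \citet{BDP}. By minimality, the convex hull of the $B(J)$ contains an invertible matrix. After a congruence, we may assume that the identity maximizes the determinant over this convex hull. First-order optimality gives $\|B(J)\|\le\tr B(J)\le r$. Since the identity is a convex combination of the $B(J)$, we also have $\tr A_U\le n_H$.

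Apply Lemma~\ref{lem:smooth}. Since good pairs have probability at least $2^{-\mu-1}$, one of them has $\|\widehat B\|\le e\,2^{(\mu+1)/2}r$. Fix it, with its set $U$. Define a matrix $\Lambda$ by $\Lambda_{\xi,\xi'}=\tr(A_U\widehat B_{\xi,\xi'})$. Diagonalizing $A_U$ shows that $\Lambda$ is PSD and
\[
\|\Lambda\|_{\mathrm{op}}\le\tr(A_U)\,\|\widehat B\|\le2^{O(\nu)}r.
\]
Let $g(z)$ be the vector with entry $m^{-|S|}$ in position $\varphi(z)^S$ for each $S\subseteq[m]$, and zeros elsewhere. Average the factorization over the states with $J_K=J^0+\varphi(z)$. By \eqref{eq:key} and Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:sos}
\frac{\viol(z)-1+\varepsilon}{2}=g(z)^\T\Lambda\,g(z)\qquad\text{for all }z.
\end{equation}

Put $d=\lfloor\eta\nu/60\rfloor$. Write $g=g'+g''$, where $g'$ keeps the positions with at most $d$ symbols other than $*$. By \eqref{eq:six}, each entry of $g'$ has degree at most $6d\le\eta\nu/10$. Hence $L(g'^\T\Lambda g')\ge0$ by Lemma~\ref{lem:parity}. Moreover,
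\[
\|g(z)\|^2=(1+m^{-2})^m\le2,\qquad
\|g''(z)\|^2=\sum_{j>d}\binom mj m^{-2j}\le m^{-d}.
\]
So $g^\T\Lambda g$ and $g'^\T\Lambda g'$ differ by at most $3\|\Lambda\|_{\mathrm{op}}m^{-d/2}$ everywhere. Applying $L$ to \eqref{eq:sos} yields
\[
\frac{1-\varepsilon}{2}\le2^{3\nu/2}\cdot3\|\Lambda\|_{\mathrm{op}}m^{-d/2}\le2^{O(\nu)}m^{-d/2}r.
\]
Since $m^{d/2}=2^{\Omega(\nu\log\nu)}$, we get $r>2^\nu$ for large $\nu$. For the three types with $b\equiv1$, Theorem~\ref{th:fact} now proves the claim about $H$.

Finally, suppose that $G$ contains $H$, with $\pi$ as in \eqref{eq:pi}. Put $\size(e)=2$ for the edges $uu'$ of lollipops, and $\size(e)=1$ for all other edges of $H$. Then $x(J)_e\in\{0,\size(e)\}$.

Define $x'(J)$ on $G$ as follows. Along the path replacing $e=vv'$, let the values alternate between $x(J)_e$ and $\size(e)-x(J)_e$. Start at $v$ with the former value if and only if $\pi(v)=0$. By \eqref{eq:pi}, the same rule then holds at $v'$. All other edges of $G$ get the value zero.

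Put $b'=\size(e)$ on the inner vertices of this path, and $b'=0$ outside the subdivision. For $v\in V(H)$, put $b'(v)=b(v)$ if $\pi(v)=0$ or $v$ is the leaf of a stub. Otherwise put $b'(v)=\sum_{e\ni v}\size(e)-b(v)$. Then $b'\in\{0,1,2\}^{V(G)}$, and $x'(J)$ is a $b'$-matching that is tight except possibly at the leaves of stubs.

Enlarge $U$ to $U'$ by adding the paths that replace the edges in $E[U]$. Each $e\in\delta(U)$ is replaced by a path with at least two edges, so one of these edges carries the value $x(J)_e$ for all $J$. Add to $U'$ the part of the path between $U$ and that edge. Then $U'$ is tight and $x'(J)(\delta(U'))=x(J)(\delta(U))$. Thus $b'(U')$ is odd, and $S^{+\varepsilon}$ is a submatrix, possibly with repeated rows and columns, of the matrix in Theorem~\ref{th:fact} for $(G,b')$. \qed

\subsection{Proof of Proposition~\ref{prop:structure}: reduction to the local case}\label{sec:global}

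The local case concerns a single highly linked set.

\begin{lemma}\label{lem:local}
There is $\theta\le\nu^{O(1)}$ with the following property. Suppose that $G$ contains no $H_\nu^\tau$ of series, nested or crossing type, and that $X$ is $\theta$-linked. Then there are a set $Z$ with $|Z|<\theta$ and a bipartite block $B$ of $G-Z$ such that every component of $G-Z-V(B)$ contains less than a third of $X$. If $G$ does not contain the lollipop type either, the same holds with a bipartite component $B$ of $G-Z$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
We show by induction on $|V(G)|$ that for every $X$ with $|X|\le3\theta$ there is a decomposition of the required kind, with all $|\alpha(t)|\le4\theta$ and $X\subseteq\alpha(t_0)$ for some node $t_0$. If $|V(G)|\le4\theta$, one bag suffices. Otherwise enlarge $X$ to size exactly $3\theta$.

If $X$ is not $\theta$-linked, choose $Z$ with $|Z|<\theta$ such that every component of $G-Z$ has at most $2\theta$ vertices of $X$, and let $B$ be empty. If $X$ is $\theta$-linked, take $Z$ and $B$ from Lemma~\ref{lem:local}. Put $\alpha(t_0)=X\cup Z$ and $\beta(t_0)=V(B)\setminus X$.

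Let $D$ be a component of $G-(X\cup Z\cup V(B))$, and let $D'$ be the component of $G-Z-V(B)$ containing it. Then $D'$ has at most one neighbor in $B$, and none if $B$ is a component of $G-Z$. All other neighbors of $D$ lie in $Z\cup(X\cap D')$. In both cases the neighborhood $N(D)$ has fewer than $3\theta$ vertices. So $G[D\cup N(D)]$ misses a vertex of $X$, and induction applies to it with the set $N(D)$. Attach the resulting decompositions to $t_0$. Each new adhesion set lies in the $\alpha$-part of the child. It meets $\beta(t_0)$ in at most one vertex, and in none under the stronger hypothesis.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}: the local case}\label{sec:local}

Put $k=(\kappa\mu)^3$ and $N=3(6k+1)$. We use the standard fact that a plane subcubic graph has a subdivision in every wall whose height exceeds a suitable polynomial in its order. Every edge can be required to be subdivided. Given vertices of degree at most two on the outer face can also be joined, by disjoint paths and in the same order, to any prescribed columns at the top of the wall. For this, draw the graph in the lower half and use the upper half to shift the paths.

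Choose $h_1\le\nu^{O(1)}$ with $h_1\ge9k+4$, large enough for this fact to apply to the planar parts of all four graphs. Let $h_2=2N(h_1+2)$. Take a wall from Theorem~\ref{th:wall} whose height $h$ is a sufficiently large polynomial in $h_2$ and $\nu$. This fixes $\theta$.

\paragraph{A bipartite subwall.}
The series type is planar. So the wall has a subdivision of it in which every edge passes through its own subwall of height $h_2$, disjoint from the rest of the subdivision. In a $2$-connected nonbipartite graph, any two vertices are joined by paths of both parities. If none of these subwalls were bipartite, we could make every subdivided edge odd, and $G$ would contain the series type. Hence some subwall $W$ of height $h_2$ is bipartite.

Color $V(G)$ with two colors so that $W$ is properly colored. Call a path \emph{breaking} if it has an odd number of monochromatic edges. A cycle is odd if and only if it has an odd number of such edges. We need the following observation.
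\begin{quote}
$(*)$ If a $2$-connected nonbipartite graph has a $2$-connected subgraph $B_0\subseteq W$, then it has a breaking path with both ends, and no other vertex, in $B_0$.
\end{quote}
Indeed, join $B_0$ to an odd cycle by two disjoint paths. One of the two ways around the cycle gives a breaking path between distinct vertices of $B_0$. Split it at its visits to $B_0$, and take a breaking piece.

\paragraph{One subwall at a time.}
Choose disjoint subwalls $W_1,\dots,W_N$ of height $h_1$, side by side along the bottom of $W$. The \emph{top edges} of $W_j$ are the edges by which the columns of $W$ enter it from above. They form a matching. Let $A_j$ be the set of their ends outside $W_j$. Obtain $G_j$ from $G$ by deleting all edges incident with $W_j$, except its own edges and its top edges.

Suppose that $G-V(W_j)$ has $k$ disjoint breaking paths with ends in $A_j$. Order their ends along the top of $W_j$. By the theorems of Dilworth and Erd\H{o}s--Szekeres, some $\kappa\mu$ of the paths are pairwise in series, pairwise nested, or pairwise crossing. Draw the planar part of the corresponding type in $W_j$, and join its roots to these paths. A cycle of the resulting subdivision is odd if and only if it uses an odd number of handles. So $G$ contains that type, a contradiction.

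By Theorem~\ref{th:paths}, there is therefore a set $Z_j$ of fewer than $2k$ vertices outside $W_j$ that meets all such paths. By $(*)$, the block $B_j$ of $G_j-Z_j$ containing $W_j$ is bipartite.

Suppose in addition that $G$ does not contain the lollipop type. Every odd cycle in the component of $B_j$ lies in a part of $G_j-Z_j$ that hangs from a single vertex of $B_j$. Let $T$ be the set of these vertices. If $B_j$ had $k$ disjoint paths from $T$ to $W_j$, we could extend them into the hanging parts. They would link $k$ disjoint odd cycles to the top of $W_j$, and $G$ would contain the lollipop type.

By Menger's theorem, fewer than $k$ vertices meet all paths from $T$ to $W_j$ in $B_j$. Those lying in $W_j$ may be taken to be ends of top edges. Replace them by their neighbors in $A_j$, and add the resulting set to $Z_j$. Now $|Z_j|\le3k$, the set $Z_j$ still avoids $W_j$, and the entire component of $G_j-Z_j$ containing $W_j$ is bipartite.

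\paragraph{Three subwalls together.}
Each $Z_j$ meets at most $3k$ of the subwalls. A digraph on $N$ vertices with out-degrees at most $3k$ has an independent set of size $N/(6k+1)=3$. After renumbering, $Z=Z_1\cup Z_2\cup Z_3$ therefore avoids $W_1$, $W_2$ and $W_3$. We have $|Z|\le9k<\theta$.

Let $W^+$ consist of the part of $W$ above these three subwalls, the subwalls themselves, and their top edges. Any two of the subwalls are joined by $h_1-2\ge|Z|+2$ disjoint paths in $W^+$. So all three lie in one block $B_0$ of $W^+-Z$. Note that $B_0\subseteq G_j-Z_j$ for $j=1,2,3$. Let $B$ be the block of $G-Z$ containing $B_0$.

If $B$ is not bipartite, take a breaking path $Q$ from $(*)$. Only its two ends lie in $B_0$, so it avoids some $W_j$ with $j\le3$. Then $B_0\cup Q$ is a $2$-connected nonbipartite subgraph of $G_j-Z_j$ containing $W_j$, which is impossible. Hence $B$ is bipartite.

Under the additional hypothesis, suppose that the component of $G-Z$ containing $B$ has an odd cycle. This cycle has at most one vertex in $B$. Together with a shortest path to $B_0$, it meets $B_0$ in exactly one vertex, and so avoids some $W_j$ with $j\le3$. Its union with $B_0$ is then a connected nonbipartite subgraph of $G_j-Z_j$ containing $W_j$. This is again impossible. In this case we replace $B$ by its component.

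Finally, let $D$ be a component of $G-Z-V(B)$. It is also a component of $G-Z'$, where $Z'$ consists of $Z$ and at most one vertex of $B$. Since $|Z'|<h_1$, some row of the original wall passes through $W_1$ and avoids $Z'$. By Theorem~\ref{th:wall}, this row lies in the heavy component of $G-Z'$. The row meets $B$, so $D$ is not heavy, and $D$ contains less than a third of $X$. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

We use duality in the manner of \citet{Mar}. Suppose that, for all weight vectors $c$, the maximum weight over a polytope equals $\min\{y_0:My\ge M'c\}$, where $M$ and $M'$ have $s$ rows and $y_0$ is a coordinate of $y$. By linear programming duality, the polytope is
\[
\{M'^\T\lambda:\lambda\ge0,\ M^\T\lambda=e_0\},
\]
an extended formulation with $s$ inequalities.

We obtain such a system from a dynamic program. Each subproblem has one variable, which is constrained to be at least each term in its recurrence. The recurrences below are monotone in the values of smaller subproblems. So by induction every solution dominates the true values, and the true values extend to a solution.

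Take an optimal decomposition. Contracting tree edges whose bags are nested, and keeping the larger bag with its partition, we may assume that it has at most $n$ nodes. Root the tree. Let $X_t$ be the intersection of the bag of $t$ with that of its parent, and let it be empty at the root. Assign each edge of $G$ to the highest node whose bag contains both ends. Let $E_t$ be the set of edges assigned to $t$ or its descendants.

\paragraph{Matchings.}
Move the at most one vertex of $X_t\cap\beta(t)$ to $\alpha(t)$, so that $|\alpha(t)|\le w+1$. For $Y\subseteq X_t$, let $f_t(Y)$ be the maximum weight of a matching in $E_t$ that avoids $Y$.

A \emph{plan} allots each vertex of $\alpha(t)\setminus Y$ to an incident edge assigned to $t$, or to a child of $t$, or to nothing. The edges chosen in this way must form a matching $F$ that avoids $Y$, and each of their ends in $\alpha(t)$ must be allotted to them. There are at most $(2n+1)^{w+1}$ plans.

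For a child $s$, let $Y_s$ consist of the vertices of $X_s\cap\alpha(t)$ not allotted to $s$, and the vertices of $X_s$ covered by $F$. The set $X_s\cap\beta(t)$ has at most one vertex. If it has one that is not covered by $F$, call it $v_s$ and put $Y_s'=Y_s\cup\{v_s\}$. Otherwise put $Y_s'=Y_s$.

Once the plan is fixed, a bipartite matching problem on $\beta(t)\setminus V(F)$ remains. In it, the child $s$ acts as a pendant edge at $v_s$ with weight $f_s(Y_s)-f_s(Y_s')$. By Egerv\'ary's theorem, the best value for the plan is the minimum of
\[
c(F)+\sum_{v\in\beta(t)\setminus V(F)}u_v+\sum_sr_s
\]
subject to
\[
u\ge0,\qquad u_v+u_{v'}\ge c_{vv'},\qquad r_s\ge f_s(Y_s'),\qquad r_s+u_{v_s}\ge f_s(Y_s).
\]
The second constraint ranges over the edges assigned to $t$ inside $\beta(t)\setminus V(F)$. The last is present only when $v_s$ exists. This minimum is monotone in the values $f_s$, and $f_t(Y)$ is its maximum over all plans. With separate variables $u,r$ for each $t$, $Y$ and plan, the system has $n^{O(w+1)}$ inequalities.

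\paragraph{$b$-matchings.}
Now each $\beta(t)$ meets no other bag. Split $E_t$ into \emph{parts}: the sets $E_s$ of the children, the single edges assigned to $t$ inside $\alpha(t)$, and the set of all edges with an end in $\beta(t)$. Different parts share only vertices of $\alpha(t)$.

For a union $P$ of parts and $d\in\{0,1,2\}^{\alpha(t)}$, let $f_P(d)$ be the maximum weight of a nonnegative integer vector on $P$ with degrees at most $d$ on $\alpha(t)$ and at most $b$ elsewhere. We add the parts one at a time, using
\[
f_{P\cup P'}(d)=\max_{d'+d''=d}\bigl(f_P(d')+f_{P'}(d'')\bigr).
\]
For a single edge $vv'$, the value is $\max(0,c_{vv'})\min(d_v,d_{v'})$. For the part $E_s$, it is the value computed at $s$ for the vector that equals $d$ on $X_s$ and $b$ on the rest of $\alpha(s)$.

For the last part, write $d=d'+d''$ in all possible ways. Split each vertex of $\alpha(t)$ into two copies with bounds $d'$ and $d''$, one adjacent to each side of $\beta(t)$. Each choice is a bipartite $b$-matching problem, whose value is given by its dual linear program of polynomial size. At the root we evaluate at $d=b$. Altogether we use $9^wn^{O(1)}$ inequalities. \qed

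\section{Concluding remarks}

Two gaps remain. First, part (b) of Theorem~\ref{th:main} leaves a polynomial gap in the exponent. Our proof loses polynomial factors in the grid theorem, in the widths of the crosses, and in the unary encoding of flows. We do not know whether $2^{\Omega(w)}$ is the truth for every graph.

Second, for $b\equiv1$ we characterize classes closed under odd minors, and not individual graphs. The transfer to subdivisions in Section~\ref{sec:lower} keeps $b\equiv1$ when every edge is replaced by a path of odd length, but in general it needs vertices of demand two. A characterization for single graphs with $b\equiv1$ seems to require a grid theorem that respects alternating paths.

\end{document}
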